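\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\bb}{\mathsf b}
\newcommand{\sA}{\mathsf A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\LN}{LN}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\MLP}{MLP}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

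\title{\bf The Sharp Threshold for Token Collapse\\ in Deep Random Transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the tokens of a deep, randomly initialized transformer with MLP blocks collapse to a single point. In the stochastic scaling limit, for arbitrary attention matrices and any finite or infinite number of tokens, collapse occurs if and only if an explicit Lyapunov exponent $\Lambda$ is nonpositive. This exponent depends neither on the queries and keys nor on the context length. We also find the critical behavior, uniformly in the context length. For $\Lambda<0$ the mean interaction energy decays at an exponential rate of order $\Lambda^2$. Its average up to depth $T$ is of order $T^{-1/2}$ for $\Lambda=0$ and of order $\Lambda$ for $\Lambda>0$. For $\Lambda\neq0$ the same dichotomy holds for the discrete network itself, at every MLP width, for all small residual steps and with no restriction on the number of layers.
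\end{abstract}

\section{Introduction}

The layers of a transformer must keep different tokens apart if the network is to be trained. At initialization they often fail to do so: the tokens merge as depth grows, a phenomenon known as rank collapse or token collapse \cite{DCL,Noci}. Signal propagation calculations in large embedding dimension predict a transition between an ordered phase, where tokens merge, and a chaotic phase, where they do not \cite{Cowsik,GG}. The rigorous theory treats depth as time and tokens as interacting particles on a sphere \cite{GLPR}. Random weights turn this into a particle system with common noise \cite{FSEML,KGR,ABMSR}.

Our starting point is the work of Agazzi, Bruno, Mosig Garc\'ia, Saviozzi and Romito \cite{ABMSR}. They derive the stochastic limit of a transformer with random MLP blocks, and prove collapse when the noise satisfies a coercivity condition and dominates the attention. Their condition is only sufficient. It never holds for $d\le3$, it fails for ReLU networks without biases, and it does not show whether a second phase exists.

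In this paper we locate the transition and describe its critical behavior. The collapsed state has a transversal Lyapunov exponent $\Lambda$, which is easy to compute. The difficulty is to show that this local quantity governs the global dynamics of a nonlinear, infinite-dimensional system, including the borderline case $\Lambda=0$.

\subsection{Setup and notation}

\subsubsection{The architecture}
Let $d\ge2$, $\LN(v)=v/|v|$ and $P_x=\Id-xx^\top$. For a query--key matrix $A=Q^\top K$ and a probability measure $\mu$ on $\Sp$, put
\[
\Att_A(\mu,x)=\frac{\int e^{\ip{x}{Ay}}\,y\,\mu(dy)}{\int e^{\ip{x}{Ay}}\,\mu(dy)}.
\]
Write $\mu^X_\ell$ and $\mu^Y_\ell$ for the empirical measures of $(X^i_\ell)_{i\le N}$ and $(Y^i_\ell)_{i\le N}$. With residual step $\eta>0$, the tokens evolve by
\begin{equation}\label{e:net}
\begin{aligned}
Y^i_\ell&=\LN\big(X^i_\ell+\eta\,V\Att_A(\mu^X_\ell,X^i_\ell)+\varsigma\sqrt\eta\,V_\ell\Att_{A_\ell}(\mu^X_\ell,X^i_\ell)\big),\\
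X^i_{\ell+1}&=\LN\big(Y^i_\ell+\sqrt\eta\,\MLP_{\ell+1}(Y^i_\ell)\big).
\end{aligned}
\end{equation}
Here $A,V\in\R^{d\times d}$ are arbitrary fixed matrices, $\varsigma\ge0$, and each MLP has the form $\MLP(x)=m^{-1/2}W\varphi(d^{-1/2}Ux+b^U)+b^W$, with width $m\ge1$ and activation $\varphi$. The model of \cite{ABMSR} is the case $\varsigma=0$. For $V=0$ every weight is resampled at every layer, and the attention is of the kind studied in \cite{FSEML,KGR}.

\subsubsection{Initialization}
All random weights are independent, within and across layers. The entries of $U,W,V_\ell$ are standard Gaussian, and those of $b^U,b^W$ are centered Gaussian with variances $\sigma_U^2,\sigma_W^2\geq0$. The matrices $A_\ell$ have a common law $\varrho$ of bounded support. We fix a bound $R$ on $\varsigma$ and on the norms of $V$, $A$ and $A_\ell$. At every width, $\E[\MLP(x)\MLP(y)^\top]=\kappa(\ip xy)\Id$, where
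\[
\kappa(u)=\E[\varphi(\xi)\varphi(\xi')]+\sigma_W^2
\]
and $\xi,\xi'$ are centered jointly Gaussian with variances $1/d+\sigma_U^2$ and covariance $u/d+\sigma_U^2$. The following is assumed throughout.

\begin{assumption}\label{a:act}
The activation $\varphi$ is nonconstant and Lipschitz, and $\varphi'$ is Lipschitz on each interval of a finite partition of $\R$. The MLP is not odd, that is, $\sigma_U+\sigma_W>0$ or $\varphi$ is not an odd function.
\end{assumption}

This covers ReLU, GELU, SiLU and sigmoid, and $\tanh$ with biases. The second condition also appears in \cite{ABMSR}. It cannot be dropped, since an odd MLP without attention keeps antipodal tokens antipodal.

\subsubsection{The limiting dynamics}
Expanding $\kappa$ in spherical harmonics gives $\sigma:\Sp\to\ell^2$ with $\ip{\sigma(x)}{\sigma(y)}=\kappa(\ip xy)$. Let $\tau(\mu,x)\in L^2(\varrho;\R^d)$ be the function $A'\mapsto\varsigma\Att_{A'}(\mu,x)$, and view $s=(\sigma,\tau)$ as a sequence $(s_k)_{k\ge1}\in\ell^2$. Given independent $d$-dimensional Brownian motions $B^k$ and a probability measure $\mu_0$, the token $X=X^x$ started at $x\in\Sp$ solves
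\begin{equation}\label{e:sde}
\begin{gathered}
dX=\Big(P_XV\Att_A(\mu_t,X)-\frac{d-1}2|s(\mu_t,X)|^2X\Big)dt+\sum_ks_k(\mu_t,X)P_X\,dB^k,\\
\mu_t=\int\delta_{X^x_t}\,\mu_0(dx).
\end{gathered}
\end{equation}
For $\varsigma=0$, this is the $N$-token limit of \cite[Theorem 1.1]{ABMSR} when $\mu_0$ is an empirical measure, and $\mu_t$ solves the SPDE of \cite[Proposition 1.2]{ABMSR} for general $\mu_0$. The coefficients are bounded and Lipschitz in $(\mu,x)$. The usual Picard iteration \cite{KX,CF} therefore gives a unique solution, jointly measurable in $x$. The process $\mu_t$ is Markov, and two solutions with the same noise satisfy
\begin{equation}\label{e:stab}
\E\W_2^2(\mu_t,\mu'_t)\le e^{Ct}\,\W_2^2(\mu_0,\mu'_0),
\end{equation}
where $\W_p$ is the Wasserstein distance. We measure collapse by
\[
\cE(\mu)=\iint|x-y|^2\,\mu(dx)\mu(dy).
\]
For each $\beta>0$ this is comparable to the interaction energy $\cE_\beta$ of \cite{ABMSR}.

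\subsection{The collapse transition}

Put $\kappa_1=\kappa'(1)$ and $\bar\kappa=\kappa(1)+\varsigma^2$. A Dirac mass remains a Dirac mass under \eqref{e:sde}, and its position is an elliptic diffusion with generator
\[
\mathcal L=\frac{\bar\kappa}2\Delta_{\Sp}+\ip{P_zVz}{\nabla}.
\]
Let $\pi$ be its invariant law, and define
\begin{equation}\label{e:Lambda}
\Lambda=\frac{d-3}2\,\kappa_1-\frac{d-1}2\,\bar\kappa-\int\ip{Vz}{z}\,\pi(dz).
\end{equation}

\begin{theorem}\label{t:main}
Suppose that $\mu_0$ is not a Dirac mass, and let $\mathfrak a=(\mu_0\otimes\mu_0)\{x\ne y\}>0$. Then
\[
\E\cE(\mu_t)\to0\quad\text{if and only if}\quad\Lambda\le0.
\]
More precisely, there are $c,C>0$, depending only on $d,\varphi,\sigma_U,\sigma_W$ and $R$, for which the following hold.
\begin{enumerate}[(i)]
\item If $\Lambda<0$, then
\[
\E\cE(\mu_t)\le Ce^{-c\Lambda^2t},\qquad\limsup_{t\to\infty}\frac1t\log\E\cE(\mu_t)\ge-C\Lambda^2.
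\]
For all $x\ne y$, almost surely $t^{-1}\log|X^x_t-X^y_t|\to\Lambda$.
\item If $\Lambda=0$, then $\E\cE(\mu_t)\le Ct^{-c}$, and
\[
c\,\mathfrak a\le\liminf_{T\to\infty}\frac1{\sqrt T}\int_0^T\E\cE(\mu_t)\,dt\le\limsup_{T\to\infty}\frac1{\sqrt T}\int_0^T\E\cE(\mu_t)\,dt\le C.
\]
\item If $\Lambda>0$, then almost surely
\[
c\,\mathfrak a\Lambda\le\liminf_{T\to\infty}\frac1T\int_0^T\cE(\mu_t)\,dt\le\limsup_{T\to\infty}\frac1T\int_0^T\cE(\mu_t)\,dt\le C\Lambda.
\]
\end{enumerate}
\end{theorem}

For $N\ge2$ distinct tokens $\mathfrak a=1-1/N\ge1/2$, so all constants are uniform in $N$. Replacing $V$ by $V+v\Id$ leaves $\pi$ unchanged and replaces $\Lambda$ by $\Lambda-v$. The threshold can therefore be crossed with $c$ and $C$ fixed, and the transition is continuous with linear onset. Queries and keys, and in particular the softmax temperature, affect the constants but cannot move the threshold.

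The same threshold decides ergodicity. Let $\Pi$ be the law of $\delta_Z$ with $Z\sim\pi$. Let $\mathbf W$ be the Kantorovich distance between laws of random measures, with ground metric $\W_2$.

\begin{corollary}\label{c:erg}
If $\Lambda\le0$, then $\mathbf W(\Law\mu_t,\Pi)\to0$ uniformly in $\mu_0$, so $\Pi$ is the only invariant law. Moreover, if $\mu^N_t$ starts from $N$ independent samples of $\mu_0$, then
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\mathbf W(\Law\mu^N_t,\Law\mu_t)=0.
\]
If $\Lambda>0$, there are uncountably many mutually singular invariant laws.
\end{corollary}

\begin{remark}[Scope]
Networks without a non-odd MLP, and causal masks, are not covered. At $\Lambda=0$ we obtain the exponent $1/2$ for depth averages, and only some positive exponent at a fixed depth.
\end{remark}

\paragraph{Related works.}
The closest result is \cite[Theorem 1.4]{ABMSR}, which requires $(d-1)\kappa_1<(d-3)\kappa(1)$ and a bound on the energy produced by attention. Without MLP, Fedorov et al.\ \cite{FSEML} find a temperature-dependent antipodal phase for two tokens. Theorem~\ref{t:main} shows that any non-odd MLP, however weak, removes the dependence of the phase on temperature. Koubbi, Geshkovski and Rigollet \cite{KGR} study collapse under random attention in asymptotic regimes of dimension and temperature.

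Without attention the tokens do not interact, and it suffices to study two of them. The flow is then isotropic, its exponent was computed by Raimond \cite{Raimond}, and the threshold was found by Cranston, Gess and Scheutzow \cite{CGS}; see \cite{ES,Shalova} for linear activations. The trichotomy for two-point motions of finite-dimensional flows is due to Baxendale and Stroock \cite{BS,Bax91}, and linear onset is known for finite-dimensional stochastic bifurcations \cite{Bax94}. These works are the model for our statement. They do not apply here, because a pair of tokens is not a Markov process and its separation rate depends on all other tokens.

For phase oscillators, Pimenova et al.\ \cite{PGRP} analyze the competition between coupling and common noise through a low-dimensional reduction. Gess, Gvalani and Hu \cite{GGH} prove synchronization for McKean--Vlasov equations in which the measure evolves deterministically.

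\subsection{Finite networks}

Scaling limits on bounded time intervals do not describe a network with a fixed step and unboundedly many layers. Our method does.

\begin{theorem}\label{t:net}
Suppose $\Lambda\ne0$. There are $\eta_0,c,C>0$, depending on the parameters in Theorem~\ref{t:main} and on $\Lambda$, such that the network \eqref{e:net} satisfies the following for all $\eta\le\eta_0$, all $m\ge1$ and all $N\ge2$.
\begin{enumerate}[(i)]
\item If $\Lambda<0$, then $\E\cE(\mu^Y_\ell)\le Ce^{-c\eta\ell}$ for every input and every $\ell\ge0$.
\item If $\Lambda>0$ and the input tokens are distinct, then $\liminf_{n\to\infty}\frac1n\sum_{\ell<n}\cE(\mu^Y_\ell)\ge c$ almost surely.
\end{enumerate}
\end{theorem}

\subsection{Explicit formulas for $\Lambda$}

Let $\lambda_1=\frac{d-3}2\kappa_1-\frac{d-1}2\kappa(1)$ be the exponent of the MLP alone. Let $\mathcal I(\pi)=\int|\nabla\log\pi|^2d\pi$, where $\pi$ also denotes the density.

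\begin{proposition}\label{p:formula}
For every $V$,
\[
\Lambda=\lambda_1-\frac{d-1}2\varsigma^2-\frac{\tr V}d-\frac{\bar\kappa}{2d}\,\mathcal I(\pi).
\]
If $V$ is symmetric, then $\pi$ is proportional to $\exp(\ip{Vz}z/\bar\kappa)$.
\end{proposition}

For ReLU, $\lambda_1=-\frac1{2d}-\frac{d-1}4(\sigma_U^2+2\sigma_W^2)$ by \cite[Proposition 1.5]{ABMSR}. Hence every ReLU model with $\tr V\ge0$ collapses exponentially, in every dimension and for all queries and keys. This includes the fully random initialization $V=0$. For ReLU with $\varsigma=\sigma_U=\sigma_W=0$ and $V=v\Id$, collapse occurs exactly when $v\ge-1/(2d)$.

The chaotic phase can also be reached without repulsive attention. For $\varphi(y)=\tanh(gy)$ with biases, $\kappa(1)$ stays bounded and $\kappa_1\to\infty$ as $g\to\infty$. So $\Lambda>0$ for large $g$ when $d\ge4$.

\subsection{Structure of the paper and notation}

Section~\ref{s:local} contains the It\^o computations, and Section~\ref{s:lyap} constructs a Lyapunov functional. Section~\ref{s:proof} proves Theorem~\ref{t:main}, Corollary~\ref{c:erg} and Proposition~\ref{p:formula}. Section~\ref{s:net} proves Theorem~\ref{t:net}.

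The constants $c,C>0$, and those in $O(\cdot)$, may change between lines and depend only on $d,\varphi,\sigma_U,\sigma_W,R$ unless stated otherwise. Note that $|\Lambda|\le C$. For It\^o processes $F,F'$ we write $\bb(F)$ for the drift, $[F,F']$ for the \emph{time derivative} of the covariation, and $[F]=[F,F]$. If $[F]$ is bounded, the martingale part of $F$ is almost surely $o(t)$.

\section{Distances and angles between tokens}\label{s:local}

Fix a reference token $X^z$. In formulas at a fixed time, $x,y,z$ also denote the current positions of the tokens with these labels, and $\int\cdot\,d\mu$ is the average over labels. For $x,y\ne z$ put
\begin{gather*}
v_x=x-z,\qquad r_x=|v_x|,\qquad\theta_x=v_x/r_x,\qquad\bar r=\int r_x\,d\mu,\\
q=\ip{\theta_x}{\theta_y},\qquad S=1-q^2,\qquad\varepsilon=r_x+r_y+\bar r.
\end{gather*}
We abbreviate $\sA_x=V\Att_A(\mu,x)$ and $s_x=s(\mu,x)$. All drifts and covariations below are explicit functions of the configuration, and our estimates hold at every configuration.

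\subsection{Proof strategy}

While all tokens are close to $z$, each $\log r_x$ behaves like a random walk with mean drift $\Lambda$. Tokens far from $z$ change this drift by an amount comparable to their mass. When $\Lambda=0$ there is no margin to absorb this change, and the mass in question can be arbitrarily small.

We therefore follow the soft maximum $p^{-1}\log\int r_x^p\,d\mu$ for a small fixed $p$, and correct it in three ways.
\begin{enumerate}[(i)]
\item A Poisson equation replaces the local growth rate by its mean $\Lambda$. This is the classical device of Khasminskii \cite{Khas}.
\item The soft maximum has a positive It\^o drift, caused by displacements $v_x$ that point in different directions. The noise aligns these directions, as in isotropic flows \cite{LeJan}. A functional of the angles turns this alignment into a drift that cancels the It\^o term (Lemma~\ref{l:angle}).
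\item A concave modification creates a negative drift away from the collapsed states (Lemma~\ref{l:glue}). We apply it once to a pair of tokens and once to the whole measure.
\end{enumerate}
The result is a process that is bounded above and, for $\Lambda\geq0$, has drift at most $\Lambda-c\,\cE(\mu_t)$. There is no further error term.

\subsection{Noise structure}

\begin{lemma}\label{l:kernel}
We have $\kappa_1>0$ and $|\kappa'(u)-\kappa_1|\le C\sqrt{1-u}$. Moreover, the first coefficient is constant: $s_1\equiv\sqrt{c_0}$ with $c_0>0$.
\end{lemma}

\begin{proof}
The Hermite expansion of $\varphi$ shows that $\kappa$ is a power series in $u$ with nonnegative coefficients, and that $\kappa'(u)=d^{-1}\E[\varphi'(\xi)\varphi'(\xi')]$. Hence $\kappa_1>0$ and
\[
\kappa_1-\kappa'(u)=\frac1{2d}\E\big(\varphi'(\xi)-\varphi'(\xi')\big)^2.
\]
A given point separates $\xi$ from $\xi'$ with probability $O(\sqrt{1-u})$, and $\E(\xi-\xi')^2=O(1-u)$. This gives the bound.

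If a bias variance is positive, then $\kappa(0)>0$. Otherwise the coefficients of $\kappa$ are the squared Hermite coefficients of $\varphi(\cdot/\sqrt d)$, which is not odd. In both cases an even power of $u$ has a positive coefficient. So the mean $c_0$ of $\kappa(\ip xy)$ over the sphere is positive, and $c_0$ is the term of degree zero in the expansion in spherical harmonics.
\end{proof}

The process $\hat B_t=\int_0^t\ip{X^z}{dB^1}$ is a standard Brownian motion, so $[F]\ge[F,\hat B]^2$ for every $F$. From \eqref{e:sde}, $[z,\hat B]=0$ and $[x,\hat B]=\sqrt{c_0}P_xz$. With $u=\ip xz=1-r_x^2/2$, it follows that
\begin{equation}\label{e:radial}
[u,\hat B]=\sqrt{c_0}\,(1-u^2),\qquad[\log r_x,\hat B]=-\sqrt{c_0}\,(1-r_x^2/4).
\end{equation}

\begin{lemma}\label{l:coef}
Let $e_x=(s_x-s_z)/r_x$. Then
\begin{gather*}
|\sA_z-Vz|+\big||s_z|^2-\bar\kappa\big|\le C\bar r,\qquad|\sA_x-\sA_z|+\big||s_x|^2-|s_z|^2\big|\le C\bar r\,r_x,\\
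\ip{e_x}{e_y}=\kappa_1q+O(\varepsilon),\qquad\ip{e_x}{s_z}=O(\varepsilon).
\end{gather*}
\end{lemma}

\begin{proof}
For $|x|\le1$ and $\|A\|\le R$, the softmax weights have density at most $e^{2R}$ with respect to $\mu$. Hence $|\Att_A(\mu,x)-z|\le C\bar r$. The derivative of $\Att_A(\mu,\cdot)$ is the covariance matrix of the weighted measure times $A^\top$, so it has norm at most $C\int r_y^2\,d\mu\le C\bar r$. Since $|\sigma(x)|$ is constant, the first line follows. Also the $\tau$ component of $e_x$ is $O(\bar r)$.

For the $\sigma$ component, write $\kappa(1-t/2)=\kappa(1)-\kappa_1t/2+\psi(t)$, so that $\psi(0)=0$ and $|\psi'(t)|\le C\sqrt t$. Then
\[
\ip{\sigma(x)-\sigma(z)}{\sigma(y)-\sigma(z)}=\kappa_1\ip{v_x}{v_y}+\psi(|x-y|^2)-\psi(r_x^2)-\psi(r_y^2).
\]
Say $r_y\le r_x$. Then $\big||x-y|^2-r_x^2\big|\le3r_xr_y$, and the last three terms sum to $O(r_x^2r_y)$. Finally, $\ip{\sigma(x)-\sigma(z)}{\sigma(z)}=\kappa(u)-\kappa(1)=O(r_x^2)$.
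\end{proof}

\subsection{It\^o computations}

\begin{lemma}\label{l:ito}
Distinct tokens almost surely never meet. We have $[\log r_x]\le C$ and
\begin{align}
\bb(\log r_x)&=\tfrac{d-3}2\kappa_1-\tfrac{d-1}2\bar\kappa-\ip{Vz}z+O(r_x+\bar r),\label{e:logr}\\
[\log r_x-\log r_y]&=2\kappa_1S+O(\varepsilon),\label{e:diff}\\
\bb(S)&=2\kappa_1S(1-2S)+O(\varepsilon),\label{e:bS}\\
[S]&=8\kappa_1(1-S)S^2+O\big(\varepsilon(S+\varepsilon)\big).\label{e:vS}
\end{align}
\end{lemma}

\begin{proof}
We use $\ip{\theta_x}z=-r_x/2$ and $P_x-P_z=-r_xN_x$, where $N_x=\theta_xz^\top+z\theta_x^\top+r_x\theta_x\theta_x^\top$. The martingale part of $dv_x/r_x$ is $\sum_k(e_{x,k}P_x-s_{z,k}N_x)\,dB^k$. By Lemma~\ref{l:coef},
\begin{align*}
\bb(v_x)/r_x&=-\big(\ip{Vz}z+\tfrac{d-1}2\bar\kappa\big)\theta_x-\ip{\theta_x}{Vz}z+O(r_x+\bar r),\\
\Gamma_{xy}:=\frac{[v_x,v_y^\top]}{r_xr_y}&=q\,(\kappa_1P_z+\bar\kappa zz^\top)+\bar\kappa\,\theta_x\theta_y^\top+O(\varepsilon).
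\end{align*}
Up to $O(r_x+\bar r)$, we thus have $\Gamma_{xx}\theta_x=(\kappa_1+\bar\kappa)\theta_x$ and $\tr\Gamma_{xx}=(d-1)\kappa_1+2\bar\kappa$. It\^o's formula gives
\begin{gather*}
\bb(\log r_x)=\ip{\theta_x}{\bb(v_x)}/r_x+\tfrac12\tr\Gamma_{xx}-\ip{\theta_x}{\Gamma_{xx}\theta_x},\\
[\log r_x,\log r_y]=\ip{\theta_x}{\Gamma_{xy}\theta_y}=\kappa_1q^2+\bar\kappa+O(\varepsilon).
\end{gather*}
This proves \eqref{e:logr} and \eqref{e:diff}. As the coefficients of $\log r_x$ are bounded, $r_x$ never vanishes.

Let $T_x=\Id-\theta_x\theta_x^\top$. Applying It\^o's formula to $v\mapsto v/|v|$,
\begin{align*}
\bb(\theta_x)&=T_x\bb(v_x)/r_x+\tfrac12\big(3\ip{\theta_x}{\Gamma_{xx}\theta_x}-\tr\Gamma_{xx}\big)\theta_x-\Gamma_{xx}\theta_x\\
&=-\ip{\theta_x}{Vz}z-\tfrac12\big((d-2)\kappa_1+\bar\kappa\big)\theta_x+O(\varepsilon).
\end{align*}
The cross term in $\bb(q)$ is $\tr(T_x\Gamma_{xy}T_y)=q\big(\kappa_1(d-3+q^2)+\bar\kappa\big)+O(\varepsilon)$. Hence $\bb(q)=-\kappa_1qS+O(\varepsilon)$.

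The martingale part of $dq$ is that of $\ip{n_x}{dv_x}/r_x+\ip{n_y}{dv_y}/r_y$, where $n_x=T_x\theta_y$ and $n_y=T_y\theta_x$. These vectors satisfy $|n_x|^2=|n_y|^2=S$ and $\ip{n_x}{n_y}=-qS$. Their components along $z$ are $O(\varepsilon)$, and $\ip{n_x}{\theta_x}=\ip{n_y}{\theta_y}=0$. Therefore
\[
[q]=2\kappa_1S-2\kappa_1q^2S+O(\varepsilon S+\varepsilon^2)=2\kappa_1S^2+O(\varepsilon S+\varepsilon^2).
\]
Now use $\bb(S)=-2q\,\bb(q)-[q]$ and $[S]=4q^2[q]$.
\end{proof}

Let $\chi$ solve $\mathcal L\chi=\ip{Vz}z-\int\ip{Vz}z\,d\pi$ with $\int\chi\,d\pi=0$. By uniform ellipticity on a compact manifold, $\|\chi\|_{C^3}\le C$. Lemma~\ref{l:coef} gives $\bb(\chi(z))=\mathcal L\chi(z)+O(\bar r)$. By \eqref{e:radial} and \eqref{e:logr}, the process $F_x=\log r_x+\chi(z)$ satisfies
\begin{equation}\label{e:F}
\bb(F_x)=\Lambda+O(r_x+\bar r),\qquad[F_x,\hat B]=-\sqrt{c_0}\,(1-r_x^2/4),\qquad c_0-Cr_x\le[F_x]\le C.
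\end{equation}

The next lemma quantifies the alignment of displacements. Adding $\varepsilon$ to $S$ keeps the nonlinear errors under control where $S$ vanishes.

\begin{lemma}\label{l:angle}
The process $h=(S+\varepsilon)^{1/4}$ satisfies
\[
\bb(h)\le-\tfrac{\kappa_1}4h+C\varepsilon^{1/4},\qquad|\bb(h)|\le Ch,\qquad[h]\le Ch^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:ito}, $|\bb(r_x)|\le Cr_x$ and $[r_x]\le Cr_x^2$. Averaging over labels gives $|\bb(\varepsilon)|\le C\varepsilon$ and $[\varepsilon]\le C\varepsilon^2$. Put $\Sigma=S+\varepsilon\le7$. Then \eqref{e:bS} and \eqref{e:vS} give
\[
\bb(\Sigma)=2\kappa_1\Sigma(1-2\Sigma)+O(\varepsilon),\qquad[\Sigma]=8\kappa_1(1-\Sigma)\Sigma^2+O(\varepsilon\Sigma).
\]
Consequently $[h]\le Ch^2$ and
\[
\bb(h)=\tfrac14\Sigma^{-3/4}\bb(\Sigma)-\tfrac3{32}\Sigma^{-7/4}[\Sigma]=-\tfrac{\kappa_1}4(1+\Sigma)h+O(\varepsilon\Sigma^{-3/4}).
\]
Finally, $\varepsilon\Sigma^{-3/4}\le\varepsilon^{1/4}\le h$.
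\end{proof}

Away from the collapsed states we use only the constant mode of the noise. Call $H=\frac12\int r_x^2\,\rho(dx)$ a \emph{spread} if $\rho$ is a fixed probability measure on labels. We will take $\rho=\delta_x$ and $\rho=\mu_0$. By Lemma~\ref{l:ito}, every spread satisfies $0\le H\le2$, $|\bb(H)|\le CH$ and $[H]\le CH^2$.

\begin{lemma}\label{l:spread}
For every $\delta>0$ there are $c_\delta>0$ and a smooth function $\Phi_\delta$ such that, for every spread $H$, we have $\bb(\Phi_\delta(H))\le CH$ always and $\bb(\Phi_\delta(H))\le-c_\delta$ when $H\ge\delta$.
\end{lemma}

\begin{proof}
For $u=\ip xz$,
\[
\bb(u)=\ip{\sA_x}{P_xz}+\ip{\sA_z}{P_zx}-\tfrac{d-1}2\big(|s_x|^2+|s_z|^2\big)u+(d-2+u^2)\ip{s_x}{s_z}.
\]
If $u\le0$, then $1+u\le1-u^2$. So $\bb(u)=\frac{d-1}2|s_x+s_z|^2+O(\sqrt{1-u^2})$, and $|s_x+s_z|^2\ge4c_0$. If $u\ge0$, then $|\bb(u)|\le C(1-u)$ and $1-u\le\sqrt{1-u^2}$. In both cases
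\[
\bb(u)\ge c_0(1-u)-C\sqrt{1-u^2}.
\]
Put $J=\int(1-u^2)\,d\rho$. Since $H=\int(1-u)\,d\rho$, we get $\bb(H)\le-c_0H+C\sqrt J$. By \eqref{e:radial}, $[H]\ge c_0J^2$. For $\Phi_\delta(H)=(1-e^{-kH})/k$ it follows that
\[
\bb(\Phi_\delta(H))\le e^{-kH}\big(-c_0H+C\sqrt J-\tfrac k2c_0J^2\big).
\]
Choose $k$ so large that $C\sqrt J-\frac k2c_0J^2\le c_0\delta/2$ for all $J\in[0,1]$. This gives the second bound. The first follows from concavity and $\bb(H)\le CH$.
\end{proof}

\section{A global Lyapunov functional}\label{s:lyap}

\subsection{Changing the sign of the error term}

The next lemma turns a positive error in the drift into a negative one. Its hypothesis says that, near collapse, the process has either nondegenerate noise or some negative drift to spare.

\begin{lemma}\label{l:glue}
Let $M,a>0$ and $\gamma\in(0,1]$. There are constants $c,C,\lambda_*>0$ and functions $w,\Phi$, depending also on $M,a,\gamma$, with the following property. Let $H$ be a spread, $F$ an It\^o process, $E\ge0$ a process and $\lambda\in\R$. Suppose that
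\begin{gather*}
M^{-1}e^{2F}\le H\le Me^{\gamma F},\qquad|\bb(F)|+[F]\le M,\\
\bb(F)+(a-[F])_+\le\lambda+E+Me^{\gamma F}.
\end{gather*}
Then $G=w(F)+\Phi(H)$ satisfies $|G-F|+|\bb(G)|+[G]\le C$, $[G-F]\le Ce^{2\gamma F}$ and
\[
\bb(G)\le\max(\lambda,-\lambda_*)+E-ce^{\gamma F}-c\,(a-[G])_+.
\]
Moreover $0\le w'\le1$, $w''$ is bounded and Lipschitz, and $\Phi$ is smooth.
\end{lemma}

\begin{proof}
Let $k=4M/(a\gamma)$. Define $w$ by $w'(f)=(1-ke^{\gamma f})_+^2$ and $w(f)-f\to0$ as $f\to-\infty$. Put
\[
y=ke^{\gamma F},\qquad\omega=w'(F)=(1-y)_+^2,\qquad\Xi=(a-[F])_+.
\]
Since $H\le2$, $y$ is bounded. Also $0\le1-\omega\le2y$, so $|w(F)-F|\le2y/\gamma$. When $y<1$ we have $\gamma y[F]\ge\frac12\gamma ya-\frac12\Xi$. Using $(1-y)_+\ge\omega$ and $Me^{\gamma F}=\frac14\gamma ay$, we obtain
\[
\bb(w(F))=\omega\,\bb(F)-\gamma y(1-y)_+[F]\le\omega\big(\lambda+E-\tfrac14\gamma ay-\tfrac12\Xi\big).
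\]
On $\{y\ge1/2\}$ we have $H\ge\delta:=M^{-1}(2k)^{-2/\gamma}$. Take $\Phi=\epsilon\Phi_\delta$, with $\epsilon>0$ so small that $\bb(\Phi(H))\le\gamma ay/32$ always. This is possible because $H\le My/k$. On $\{y\le1/2\}$ we have $\omega\ge1/4$, and on $\{y\ge1/2\}$ we have $\bb(\Phi(H))\le-\epsilon c_\delta$. In both cases, for some $c_1>0$,
\[
\bb(G)\le\omega\lambda+E-c_1y-\tfrac12\omega\Xi.
\]
With $\lambda_*=c_1/4$ we have $\omega\lambda\le\max(\lambda,-\lambda_*)+c_1y/2$.

The martingale part of $d(G-F)$ is that of $(\omega-1)\,dF+\Phi'(H)\,dH$. Hence $[G-F]\le Cy^2$, and so
\[
(a-[G])_+\le\Xi+Cy\le\omega\Xi+C'y.
\]
The drift bound follows for $c$ small enough. The other claims are immediate from the construction.
\end{proof}

\subsection{Construction of the functional}

\begin{proposition}\label{p:lyap}
There are constants $p\in(0,1)$ and $a,\lambda_*>0$ such that, for every non-Dirac $\mu_0$ and every reference token, there is an It\^o process $G$ with
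\begin{gather}
G\le C,\qquad[G]\le C,\qquad\cE(\mu_t)\le4\bar r\le Ce^{pG},\label{e:G1}\\
\bb(G)\le\max(\Lambda,-\lambda_*)-ce^{pG/4}-c\,(a-[G])_+.\label{e:G2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: one token.} By \eqref{e:F}, Lemma~\ref{l:glue} applies to $F_x$ with $H=r_x^2/2$, $\gamma=1/4$, $a=c_0$ and $E=C\bar r$. It gives $L_x=w(F_x)+\Phi(r_x^2/2)=\log r_x+O(1)$, with bounded drift and covariation rate, such that
\begin{equation}\label{e:L}
\bb(L_x)\le\lambda-c_1r_x^{1/4}+C\bar r,\qquad[L_x-F_x]\le Cr_x^{1/2}.
\end{equation}
Here $\lambda=\max(\Lambda,-c_2)$ and $c_1,c_2>0$ are constants. With \eqref{e:diff} and \eqref{e:F}, this yields
\begin{equation}\label{e:L2}
[L_x-L_y]\le C(S+\varepsilon^{1/2})\le Ch,\qquad[L_x,\hat B]=-\sqrt{c_0}+O(r_x^{1/4}).
\end{equation}

\emph{Step 2: the soft maximum.} For $p\in(0,1)$, define
\begin{gather*}
D=\int e^{pL_x}\,d\mu,\qquad F^\circ=\frac1p\log D,\qquad\nu(dx)=D^{-1}e^{pL_x}\mu(dx),\\
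I=\int r_x^{1/4}\,d\nu,\qquad\Theta=\iint h\,d\nu\,d\nu.
\end{gather*}
The label $z$ gets weight zero, and $D>0$ because $\mu_0$ is not a Dirac mass. The processes $e^{pL_x}$ and $he^{pL_x+pL_y}$ have bounded coefficients, so the stochastic Fubini theorem lets us differentiate under the integrals. Until $p$ is fixed, no constant depends on it.

It\^o's formula, \eqref{e:L} and \eqref{e:L2} give
\begin{equation}\label{e:Fo}
\bb(F^\circ)=\int\bb(L_x)\,d\nu+\frac p4\iint[L_x-L_y]\,d\nu\,d\nu\le\lambda-c_1I+C\bar r+C_1p\,\Theta.
\end{equation}
The martingale part of $dF^\circ$ is the $\nu$-average of those of the $dL_x$. In particular $|\bb(F^\circ)|+[F^\circ]\le C$.

\emph{Step 3: cancelling the It\^o term.} Write $\Theta=\iint he^{pY}\,d\mu\,d\mu$, where $Y=L_x+L_y-2F^\circ$ has bounded drift and covariation rate. By Lemma~\ref{l:angle},
\begin{align*}
\bb(he^{pY})&=e^{pY}\Big(\bb(h)+ph\,\bb(Y)+\tfrac{p^2}2h[Y]+p[h,Y]\Big)\\
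&\le e^{pY}\Big(-\tfrac{\kappa_1}4h+Cph+C\varepsilon^{1/4}\Big).
\end{align*}
For small $p$ it follows that
\[
\bb(\Theta)\le-\tfrac{\kappa_1}8\Theta+C(I+\bar r^{1/4}).
\]
The same computation gives $|\bb(\Theta)|+[\Theta]\le C$. Put $F=F^\circ+(8C_1p/\kappa_1)\Theta$. The terms in $\Theta$ cancel in the bound on $\bb(F)$. For small $p$ we are left with
\[
\bb(F)\le\lambda-\tfrac{c_1}2I+C\bar r^{1/4},\qquad[F,\hat B]=-\sqrt{c_0}+O(I+p).
\]
So there is $c_3>0$ such that, for small $p$, we have $[F]\ge c_0/4$ whenever $I\le c_3$. Fix such a $p$, and let $a=\min(c_0/4,\,c_1c_3/2)$. Then $(a-[F])_+\le c_1I/2$, and hence
\begin{equation}\label{e:Fhyp}
\bb(F)+(a-[F])_+\le\lambda+C\bar r^{1/4}.
\end{equation}

\emph{Step 4: the whole measure.} Let $H=\frac12\int r_x^2\,d\mu$. Since $e^{pF}$ is comparable to $\int r_x^p\,d\mu$, we have $H\le\bar r\le Ce^{pF}$. Jensen's inequality gives $e^{2F}\le CH$. By \eqref{e:Fhyp}, Lemma~\ref{l:glue} applies with $\gamma=p/4$ and $E=0$. It produces a process $G=F+O(1)$ satisfying \eqref{e:G2}. Finally, $\cE(\mu)\le2\iint|x-y|\,d\mu\,d\mu\le4\bar r$, which gives \eqref{e:G1}.
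\end{proof}

\begin{remark}\label{r:simple}
If $\Lambda<0$, the corrector $\Theta$ can be omitted at the cost of constants that depend on $\Lambda$. For any sufficiently small $p$, the last term in \eqref{e:Fo} is at most $|\lambda|/2$. Then $F^\circ$ itself satisfies \eqref{e:Fhyp} with $\lambda/2$ in place of $\lambda$. Step 4 gives
\[
G^\circ=w^\circ(p^{-1}\log D)+\Phi^\circ(H),
\]
which satisfies \eqref{e:G1} and $\bb(G^\circ)\le-c$. We use this version in Section~\ref{s:net}.
\end{remark}

\section{The three phases}\label{s:proof}

The equivalence in Theorem~\ref{t:main} follows from (i)--(iii) and Fatou's lemma. We prove the upper bounds first.

\subsection{Proof of Theorem~\ref{t:main}: upper bounds}

\paragraph{The case $\Lambda<0$.}
As $|\Lambda|\le C$, \eqref{e:G2} gives $\bb(G)\le-c|\Lambda|$. Hence
\[
\bb(e^{\theta G})\le\theta\,(-c|\Lambda|+C\theta)\,e^{\theta G}.
\]
Take $\theta\le p$ to be a small constant multiple of $|\Lambda|$. By \eqref{e:G1},
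\[
\E\cE(\mu_t)\le C\,\E e^{\theta G_t}\le Ce^{-c\Lambda^2t}.
\]
Also $G_t\to-\infty$ almost surely, so $\bar r\to0$. Then \eqref{e:L} gives $L_x\to-\infty$, that is, $r_x\to0$. By \eqref{e:F}, $\bb(F_x)\to\Lambda$, so $t^{-1}\log r_x\to\Lambda$. The labels $x\ne z$ were arbitrary.

\paragraph{Depth averages for $\Lambda\ge0$.}
For $0<\theta\le p/2$, the process $\theta^{-1}e^{\theta G}$ takes values in $[0,C/\theta]$ and has covariation rate at most $C$. Its drift is at most
\[
e^{\theta G}\big(\Lambda+C\theta-ce^{pG/4}\big)\le C(\Lambda+\theta)-c\,\cE(\mu_t).
\]
Hence, for a martingale $\mathcal M$ with $\mathcal M_0=0$ and $[\mathcal M]\le C$,
\[
\int_0^T\cE(\mu_t)\,dt\le C(\Lambda+\theta)T+C/\theta+\mathcal M_T.
\]
Dividing by $T$, and letting $T\to\infty$ and then $\theta\to0$, gives the upper bound in (iii). Taking expectations with $\theta=T^{-1/2}$ gives the upper bound on the average in (ii).

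\paragraph{Fixed depth for $\Lambda=0$.}
We use a Gaussian barrier, as in the study of controlled martingales \cite{AZ}. Subtract a constant from $G$ to obtain $g\le-1$. Fix $t>0$ and $k\ge1$. For $t'\in[0,t]$ put
\[
\Psi=\vartheta^{-\alpha}\exp(-\epsilon g_{t'}^2/\vartheta),\qquad\vartheta=k^2+t-t'.
\]
Choose the constant $\epsilon>0$ so that $2\epsilon[G]\le1$. Since $|g|\ge1$ and $\bb(G)\le-c(a-[G])_+$,
\begin{align*}
\frac{\bb(\Psi)}\Psi&=\frac\alpha\vartheta-\frac{\epsilon g^2}{\vartheta^2}+\frac{2\epsilon|g|}\vartheta\,\bb(G)+\Big(\frac{2\epsilon^2g^2}{\vartheta^2}-\frac\epsilon\vartheta\Big)[G]\\
&\le\frac1\vartheta\Big(\alpha-\epsilon[G]-2c\epsilon\,(a-[G])_+\Big).
\end{align*}
This is nonpositive for $\alpha=\epsilon a\min(1,2c)$. So $\Psi$ is a supermartingale with initial value at most $t^{-\alpha}$, and
\[
\Pb(g_t\ge-k)\le e^\epsilon k^{2\alpha}t^{-\alpha}.
\]
Integrating against $pe^{-pk}\,dk$ gives $\E\cE(\mu_t)\le C\,\E e^{pg_t}\le Ct^{-\alpha}$.

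\subsection{Proof of Theorem~\ref{t:main}: lower bounds}

We now average $F=F_x$ over both labels $(x,z)$ with respect to $\mu_0\otimes\mu_0$, setting $e^F=0$ on the diagonal. Let $\cD=\iint|x-y|\,d\mu_t\,d\mu_t$, so that $\cD^2\le\cE$. The averages of $r_x$ and of $\bar r$ both equal $\cD$, and the average of $r_x(r_x+\bar r)$ is at most $2\cE$.

Let $\mathcal O_\delta$ be the set of pairs of labels at initial distance at least $\delta$. Its mass $\mathfrak a_\delta$ increases to $\mathfrak a$ as $\delta\downarrow0$. On $\mathcal O_\delta$ the initial value of $F$ is at least $-C_\delta$, and $F\le C$ always.

By \eqref{e:F}, for $\theta>0$ in a bounded range,
\begin{equation}\label{e:low}
\bb(e^{\theta F})\ge\theta e^{\theta F}\big(\Lambda+\tfrac12\theta c_0-C(r_x+\bar r)\big).
\end{equation}
If $\Lambda\ge0$, take $\theta=1$ and recall that $e^F$ is comparable to $r_x$. The bounded process $\iint e^F$ then has drift at least $c\cD-C\cE$. Therefore
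\begin{equation}\label{e:DE}
\int_0^T\cD\,dt\le C+C\int_0^T\cE\,dt+\mathcal M_T
\end{equation}
for a martingale with $\mathcal M_0=0$ and $[\mathcal M]\le C$. So for $\Lambda\ge0$ it suffices to bound $\int_0^T\cD\,dt$ from below.

\paragraph{The case $\Lambda>0$.}
The process $\iint_{\mathcal O_\delta}F$ is bounded above and has bounded covariation rate. Its drift is at least $\mathfrak a_\delta\Lambda-C\cD$. Hence $\liminf T^{-1}\int_0^T\cD\,dt\ge c\,\mathfrak a_\delta\Lambda$ almost surely. Let $\delta\downarrow0$ and use \eqref{e:DE}.

\paragraph{The case $\Lambda=0$.}
Fix a pair in $\mathcal O_\delta$. Let $\mathcal N$ be the martingale part of $F$, and let $j=\E\int_0^T(r_x+\bar r)\,dt$. By \eqref{e:F} and the bound $F\le C$,
\[
\E|\mathcal N_T|=2\E(\mathcal N_T)_+\le C_\delta+Cj,\qquad\E\mathcal N_T^2\ge c_0T-Cj,\qquad\E\mathcal N_T^4\le CT^2.
\]
If $j\le\sqrt T$ and $T\ge C$, H\"older's inequality gives
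\[
\E|\mathcal N_T|\ge(\E\mathcal N_T^2)^{3/2}(\E\mathcal N_T^4)^{-1/2}\ge c\sqrt T.
\]
So in all cases $j\ge c\sqrt T-C_\delta$ for $T\ge C$. Integrating over $\mathcal O_\delta$ gives
\[
2\int_0^T\E\cD\,dt\ge\mathfrak a_\delta(c\sqrt T-C_\delta).
\]
Divide by $\sqrt T$, let $T\to\infty$ and then $\delta\downarrow0$, and use \eqref{e:DE}.

\paragraph{The case $\Lambda<0$.}
Take $\theta=2|\Lambda|/c_0$ and $f(t)=\E\iint e^{\theta F}$. By \eqref{e:low}, $f'\ge-C\,\E\cD$. The upper bound shows that $\E\cD$ is integrable in time and that $f(t)\to0$. Hence $f(t)\le C\int_t^\infty\E\cD$.

Fix $\delta$ with $\mathfrak a_\delta>0$. By \eqref{e:F}, the mean of $\E F$ over $\mathcal O_\delta$ at time $t$ is at least $\Lambda t-C'$, where $C'$ does not depend on $t$. Jensen's inequality gives $f(t)\ge\mathfrak a_\delta e^{\theta(\Lambda t-C')}$. It follows that
\[
\limsup_{t\to\infty}t^{-1}\log\E\cD\ge-2\Lambda^2/c_0.
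\]
Since $\E\cE\ge(\E\cD)^2$, the proof of Theorem~\ref{t:main} is complete.\qed

\subsection{Proof of Corollary~\ref{c:erg}}

Let $\Lambda\le0$. Every $\mu$ is within $\W_2$-distance $\cE(\mu)^{1/2}$ of a Dirac mass. The diffusion generated by $\mathcal L$ converges to $\pi$ exponentially fast, uniformly in its starting point. By \eqref{e:stab} and the Markov property,
\[
\mathbf W(\Law\mu_{t+t'},\Pi)\le e^{Ct'}\big(\E\cE(\mu_t)\big)^{1/2}+Ce^{-ct'}.
\]
The upper bounds in Theorem~\ref{t:main} are uniform in $\mu_0$. Letting $t\to\infty$ and then $t'\to\infty$ proves uniform convergence to $\Pi$.

For the mean-field limit, choose $t_0$ after which both laws are close to $\Pi$ for every $N$. On $[0,t_0]$ use \eqref{e:stab} and $\E\W_2^2(\mu^N_0,\mu_0)\to0$.

Let $\Lambda>0$ and $\alpha\in(0,1/2]$. The set of measures $\alpha\delta_x+(1-\alpha)\delta_y$ is compact and invariant, and the process is Feller by \eqref{e:stab}. Starting from $x\ne y$, the Krylov--Bogolyubov procedure gives an invariant law on this set. By Theorem~\ref{t:main}(iii) it charges non-Dirac measures. The Dirac masses and their complement are both invariant, so conditioning on the complement gives another invariant law. For different values of $\alpha$ these laws are mutually singular.\qed

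\subsection{Proof of Proposition~\ref{p:formula}}

The density of $\pi$ is smooth and positive, and it solves $\frac{\bar\kappa}2\Delta\pi=\operatorname{div}(\pi P_zVz)$. Multiplying by $\log\pi$ and integrating by parts gives
\[
-\frac{\bar\kappa}2\mathcal I(\pi)=\int\operatorname{div}(P_zVz)\,d\pi=\tr V-d\int\ip{Vz}z\,d\pi.
\]
Substitute this into \eqref{e:Lambda}. If $V$ is symmetric, then $P_zVz$ is the spherical gradient of $\frac12\ip{Vz}z$, which gives the formula for $\pi$.\qed

\section{Finite networks}\label{s:net}

We show that the drift inequalities above survive discretization. Throughout, $\eta$ is small and no constant depends on $\eta$, $m$ or $N$.

Each sublayer of \eqref{e:net} has the form
\[
x\mapsto\hat x=\LN(\tilde x),\qquad\tilde x=x+\eta\sA_x+\sqrt\eta\,g(x).
\]
For the MLP sublayer we set $\sA=0$ and $g=\MLP$. For the attention sublayer, $g=\varsigma V_\ell\Att_{A_\ell}(\mu,\cdot)$. Conditionally on $(U,b^U)$, respectively on $A_\ell$, the field $g$ is centered Gaussian with i.i.d.\ coordinates. The unconditional covariance of each coordinate is given by $\sigma$, respectively by $\tau$. Since $\varphi$ is Lipschitz, all moments of $g(z)$ and $(g(x)-g(z))/r_x$ are bounded uniformly in $m$.

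\subsection{One-step estimates}

\begin{lemma}\label{l:tail}
For one sublayer and $x\ne z$, let $r=|x-z|$ and $\hat r=|\hat x-\hat z|$. Then $\E\exp\big(\frac16|\log(\hat r/r)|\big)\le C$.
\end{lemma}

\begin{proof}
Let $\xi$ be a standard Gaussian vector and $v\ne0$. Bounding the density gives
\begin{equation}\label{e:ball}
\Pb\big(|v+\varkappa\xi|\le\epsilon|v|\big)\le C\epsilon^d\qquad\text{for all }\varkappa\ge0,\ \epsilon>0.
\end{equation}
In particular $\E|\tilde z|^{-3/2}\le C$. As $\hat r\le2|\tilde x-\tilde z|/|\tilde z|$, H\"older's inequality gives $\E(\hat r/r)\le C$.

For the lower tail, let $\epsilon<1$, $M=\epsilon^{-1/5}$ and $\mathsf K=|\tilde x|+|\tilde z|$. Outside an event of probability $C/M$, we have $M^{-1}\le\mathsf K\le M$ and $|\tilde x-\tilde z|\le Mr$. Suppose also that $\hat r\le\epsilon r$. Then $t=|\tilde z|/\mathsf K$ satisfies
\[
|t\tilde x-(1-t)\tilde z|\le M\epsilon r,\qquad|t-\tfrac12|\le M^2r.
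\]
Round $t$ towards $1/2$ on the grid $\frac12+\epsilon r\mathbb Z$. We find that $|t\tilde x-(1-t)\tilde z|\le2M\epsilon r$ for one of $CM^2/\epsilon$ deterministic values $t\in[0,1]$.

For each such value, the vector $t\tilde x-(1-t)\tilde z$ is conditionally an isotropic Gaussian. Its mean has norm at least $r/4$, because
\[
|tx-(1-t)z|^2=(2t-1)^2+t(1-t)r^2\ge\max\big((2t-1)^2,\,r^2/4\big)
\]
and the attention drift contributes $O(\eta(r+|2t-1|))$. By \eqref{e:ball}, $d\ge2$ and a union bound,
\[
\Pb(\hat r\le\epsilon r)\le C/M+CM^4\epsilon\le C\epsilon^{1/5}.\qedhere
\]
\end{proof}

We now consider the step from $(Y^i_\ell)_i$ to $(Y^i_{\ell+1})_i$, which is an MLP sublayer followed by an attention sublayer. Let $\Delta$ denote increments over this step. Expectations are conditional on the current configuration. Say that a random vector $\zeta$ \emph{matches} a vector-valued function $f$ of the configuration if
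\[
\E\zeta=\eta\,\bb(f)+O(\eta^{3/2}),\qquad\E\zeta\zeta^\top=\eta\,[f,f^\top]+O(\eta^{3/2}),\qquad\E|\zeta|^3=O(\eta^{3/2}),
\]
where $\bb$ and $[\cdot,\cdot]$ are computed for \eqref{e:sde} at the current configuration.

\begin{lemma}\label{l:match}
Let $f$ be a function of $(z,v_x,v_y)$ with $\E|\Delta f|^4\le C$. Suppose that the first two derivatives of
\[
(\zeta_0,\zeta_1,\zeta_2)\mapsto f(z+\zeta_0,\,v_x+r_x\zeta_1,\,v_y+r_y\zeta_2)
\]
are bounded and Lipschitz on the ball of radius $1/2$, with constants at most $C$. Then $\Delta f$ matches $f$.
\end{lemma}

\begin{proof}
Let $\zeta=(\Delta z,\Delta v_x/r_x,\Delta v_y/r_y)$. Let $\Omega$ be the event on which the norm of the new value matrix and, for the MLP, the quantities
\[
|g(z)|,\qquad|g(x)-g(z)|/r_x,\qquad|g(y)-g(z)|/r_y
\]
are all at most $\eta^{-1/4}$. Then $\Pb(\Omega^c)=O(\eta^k)$ for every $k$, and $|\zeta|\le C\eta^{1/4}$ on $\Omega$. By Taylor's formula on $\Omega$ and H\"older's inequality on $\Omega^c$, it suffices to show that $\zeta\mathbf 1_\Omega$ matches $(z,v_x/r_x,v_y/r_y)$ with the denominators frozen.

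For $|x|=1$ and $|v|\le1/2$,
\[
\LN(x+v)=x+P_xv+\mathsf q(x,v)+\mathsf R(x,v),\qquad\mathsf q(x,v)=-\ip xvP_xv-\tfrac12|P_xv|^2x,
\]
where $|\mathsf R|+|D_x\mathsf R|\le C|v|^3$ and $|D_v\mathsf R|\le C|v|^2$. On $\Omega$, a sublayer therefore moves $x$ by
\[
\sqrt\eta\,P_xg(x)+\eta\big(P_x\sA_x+\mathsf q(x,g(x))\big)+\eta^{3/2}\rho_x,
\]
where $\rho_z$ and $(\rho_x-\rho_z)/r_x$ have bounded moments of all orders. Moreover $\E\mathsf q(x,g(x))=-\frac{d-1}2\E[g_1(x)^2]\,x$. So each sublayer reproduces its own share of the coefficients of \eqref{e:sde}, evaluated at the configuration that enters it, up to $O(\eta^{3/2})$.

The attention sublayer receives the output $(\hat\mu,\hat x,\hat y,\hat z)$ of the MLP. Its coefficients are built from $\mathsf k(\hat\mu,\hat z)$, from $(\mathsf k(\hat\mu,\hat x)-\mathsf k(\hat\mu,\hat z))/r_x$ and from the same expression for $y$. Here $\mathsf k$ is one of $P_x\sA_x$, $|\tau|^2x$ and $\tau\otimes P_x$. These functions are smooth in $x$ on the unit ball, and they and their $x$-derivatives are $\W_1$-Lipschitz in $\mu$. Removing the hats thus costs
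\[
O\big(|\hat z-z|+|\hat v_x-v_x|/r_x+\W_1(\hat\mu,\mu)\big),
\]
which on $\Omega$ is $O(\sqrt\eta)$ in every $L^k$. Finally, the second increment has conditional mean $O(\eta)$, so the mixed second moments of the two increments are $O(\eta^{3/2})$. Adding the two sublayers proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:net}}

Constants may now depend on $\Lambda$. Take one of the $N$ tokens as the reference, and extend $\chi$ smoothly to $\R^d$. By Lemma~\ref{l:tail}, distinct tokens stay distinct and $\E e^{|\Delta\log r_x|/6}\le C$.

Let $\Lambda<0$. We may assume that the tokens are not all equal. Take $G^\circ$ from Remark~\ref{r:simple}, with $p\le1/24$. Since $|\Delta L_x|\le|\Delta\log r_x|+C$, Lemma~\ref{l:match} applies jointly to $r_x^2$, $r_y^2$ and the functions $e^{pL_x}$, $e^{pL_y}$ divided by their current values. Average over labels, using $\mu$ for the first two functions and $\nu$ for the last two. Second moments become double averages, and third moments are controlled by Minkowski's inequality. We conclude that $\zeta=(\Delta D/D,\Delta H)$ matches $(D/D_{\rm current},H)$.

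For $0<\theta\le p$, the quantity $e^{\theta\Delta G^\circ}$ is a function of $\zeta$. Its first two derivatives are bounded and Lipschitz on $|\zeta|\le1/2$. It is at most $C(1+|\zeta|)$ everywhere, because $0\le(w^\circ)'\le1$. Its second-order Taylor remainder is therefore $O(|\zeta|^3)$ everywhere, and
\[
\E e^{\theta\Delta G^\circ}=1+\eta\theta\big(\bb(G^\circ)+\tfrac\theta2[G^\circ]\big)+O(\eta^{3/2}).
\]
Choose first $\theta$ and then $\eta_0$ small. The right side is then at most $1-c\eta$. Iterating and using \eqref{e:G1} proves (i).

Let $\Lambda>0$. Lemma~\ref{l:match} applies to $F_x$. By \eqref{e:F}, for small $\eta$,
\[
\E\Delta F_x\ge\eta\big(\Lambda/2-C(r_x+\bar r)\big),\qquad\E|\Delta F_x|^2\le C\eta.
\]
Since $F_x\le C$, the strong law for martingales shows that the lower limit of the layer averages of $r_x+\bar r$ is at least $c\Lambda$, almost surely. The mean of $r_x+\bar r$ over ordered pairs of distinct tokens is at most $3\cD\le3\cE^{1/2}$. Jensen's inequality now gives (ii).\qed

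\end{document}
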